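\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\tdlcsc}{t.d.l.c.s.c.\@\xspace}
\newcommand{\lcsc}{l.c.s.c.\@\xspace}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Decomposition ranks and chief factors]{Decomposition ranks and iterated chief factors in locally compact groups}
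\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid and Wesolek divided the topologically characteristically simple locally compact second countable groups into seven types. We sharpen their theorem by determining exactly which decomposition ranks occur. The ranks of the non-trivial topologically characteristically simple elementary groups are the ordinals $\omega^\beta+1$ with $\beta$ countable, and the ranks of the topologically simple ones are those for which $\beta$ is zero or a limit. We also answer their well-foundedness question: repeated passage to chief factors always halts below rank $\omega^\omega+1$, and need not halt at that rank.

It follows that the decomposition rank is unbounded below $\omega_1$. From this we deduce that there is a compactly generated, amenable, non-elementary totally disconnected locally compact second countable group with no non-discrete compactly generated topologically simple subquotient.
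\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite characteristically simple group is a direct power of a simple group, so a chief series of a finite group is one step away from a composition series. For locally compact groups this step is much harder.

Reid and Wesolek proved in \cite{RWEC} that a compactly generated locally compact group has a finite normal series whose factors are compact, discrete or chief. In \cite{RW} they sorted the second countable topologically characteristically simple groups, and hence the chief factors, into seven types. Their theorem leaves three matters open: which decomposition ranks occur in the last two types, whether the sixth type contains an elementary group, and whether repeatedly taking chief factors must lead out of the seventh. We settle all three. The answer to the first also has consequences for non-elementary groups.

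Throughout, \lcsc stands for ``locally compact second countable'', and \tdlcsc adds ``totally disconnected''. Limit ordinals are non-zero.

\subsection{Ranks of chief factors}

Wesolek's \textbf{elementary groups} \cite{W} are the \tdlcsc groups built from profinite and discrete groups by extensions and countable increasing unions of open subgroups. Each has a \textbf{decomposition rank} $\xi(G)$, a countable successor ordinal. The other \tdlcsc groups are given rank $\omega_1$. Our main result is the following sharp form of \cite[Theorem 8.21]{RW}.

\begin{thm}[See Section~\ref{sec:structure}]\label{thm:main}
A non-trivial topologically characteristically simple \lcsc group $G$ satisfies exactly one of the following.
\begin{enumerate}[(1)]
\item $G$ is abelian.
\item $G$ is totally disconnected, non-abelian and quasi-discrete.
\item $G$ is elementary of rank $2$ and its quasi-center is trivial.
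\item $G$ is elementary of rank $\omega+1$ and is not of semisimple type.
\item $G$ is a direct power of a simple Lie group.
\item $G$ is a quasi-product of copies of one topologically simple \tdlcsc group, and $\xi(G)$ is $\omega_1$ or $\omega^\lambda+1$ for a countable limit ordinal $\lambda$.
\item $G$ is totally disconnected of stacking type, and $\xi(G)$ is $\omega_1$ or $\omega^\beta+1$ for a countable ordinal $\beta\ge2$.
\end{enumerate}
In each of the cases (6) and (7), every rank listed is attained by a chief factor of a compactly generated amenable \tdlcsc group.
\end{thm}

In particular, we obtain complete lists of ranks.

\begin{thm}[See Corollary~\ref{cor:ranks}]\label{thm:intro_ranks}\
\begin{enumerate}[(1)]
\item Every countable successor ordinal is the rank of an elementary group.
\item The ranks of non-trivial topologically characteristically simple elementary groups are exactly the ordinals $\omega^\beta+1$ with $0\le\beta<\omega_1$.
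\item The ranks of topologically simple elementary groups are exactly $2$ and the ordinals $\omega^\lambda+1$ with $\lambda$ a countable limit ordinal.
\end{enumerate}
\end{thm}

For the groups in (2), the restriction proved in \cite{RW} is that the rank is $2$ or the successor of a limit ordinal. The strongest earlier existence results we know of are due to Pinto e Silva \cite{PS}, who constructed elementary groups of all ranks up to $\omega^\omega+1$ and chief factors of rank $\omega^n+1$ for finite $n$. Part (1) solves Problem 9.1 in the list of Caprace and Monod \cite{CM18}. Part (3) gives a negative answer to the question, asked in Problem 9.3 of that list, whether all topologically simple elementary groups have rank $2$.

\subsection{Well-foundedness}

Case (7) is the one for which \cite{RW} gives no decomposition into compact, discrete and simple groups. One may try to obtain a decomposition by taking chief factors again.

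\begin{defn}
A \textbf{descent} is a finite or infinite sequence $G_0,G_1,\dots$ of topologically characteristically simple \lcsc groups such that, whenever $G_{i+1}$ is defined, $G_i$ falls under case (7) and $G_{i+1}$ is isomorphic to a robust non-abelian chief factor of $G_i$.
\end{defn}

Question 8.25 of \cite{RW} asks whether every descent is finite, either in general or for elementary groups. Both answers are negative, and we find the exact threshold.

\begin{thm}[See Propositions~\ref{prop:halting} and \ref{prop:long}, and Theorem~\ref{thm:selfsimilar}]\
\begin{enumerate}[(1)]
\item A descent starting from a group of rank less than $\omega^\omega+1$ is finite. For rank $\omega^n+1$ with $1\le n<\omega$, the greatest possible number of steps is $n-1$.
\item For each countable limit ordinal $\lambda$, some group of rank $\omega^\lambda+1$ in case (7) is isomorphic to a robust chief factor of itself. There is also a non-elementary such group.
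\end{enumerate}
\end{thm}

\subsection{Non-elementary groups}

Let $\Ss$ be the class of non-discrete, compactly generated, topologically simple \tdlcsc groups. A \textbf{subquotient} is a Hausdorff quotient of a closed subgroup. A group with a subquotient in $\Ss$ is non-elementary. The converse fails, even for amenable groups.

\begin{thm}[See Theorem~\ref{thm:nonelementary}]\label{thm:intro_nonel}
There is a compactly generated amenable \tdlcsc group that is not elementary and has no subquotient in $\Ss$.
\end{thm}

This answers Wesolek's question whether amenable \tdlcsc groups are elementary \cite[Problem 9.6]{CM18}. It also answers \cite[Problem 9.2]{CM18}, which is Problem 19.70 of the Kourovka Notebook \cite{Kour}; Reid \cite{R} had obtained the opposite answer for a large class of groups. Our proof does not exhibit a particular group, and it does not decide whether $\Ss$ contains an amenable group.

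\subsection{Methods}

To raise the rank we use a locally compact version of P.~Hall's wreath powers \cite{H62}. For the index set $\Zb$, this is essentially the construction of \cite[\S9]{RW}, which is developed and iterated in \cite{PS}. The obstacle to iterating it transfinitely is that compact generation is lost at limit stages.

For discrete groups, finite generation can be restored using a function with sparse support, as in the embedding theorems of Neumann--Neumann \cite{NN} and Hall \cite{H61}. Embeddings of this kind yield elementary amenable groups of unbounded complexity \cite{OO,WW}. In the locally compact setting, the device works if the values of the function normalize a fixed compact open subgroup. Our main observation is that the whole transfinite construction can be arranged so that all but finitely many of the generators do so.

The deduction of Theorem~\ref{thm:intro_nonel} from a boundedness theorem is modeled on Wesolek and Williams' proof that some amenable groups are not elementary amenable \cite{WW}. The connection between the range of $\xi$ and descriptive complexity is also noted in \cite{PS}. The extra ingredient here is a Borel condition that separates the elementary groups from the groups with a subquotient in $\Ss$.

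\section{Preliminaries}

\subsection{Notations and definitions}

We write $[g,h]=ghg\inv h\inv$. The \textbf{monolith} of a topological group is its least non-trivial closed normal subgroup, when there is one. A non-abelian monolith has trivial centralizer. A subgroup is \textbf{core-free} if its conjugates intersect trivially. The intersection of the open normal subgroups of $G$ is $\Res(G)$. An \textbf{exhaustion} of a \tdlcsc group is an increasing sequence of compactly generated open subgroups whose union is the group.

For a compact open subgroup $U$ of $G$ and a non-empty countable set $I$, the \textbf{local direct power} $\bigoplus_I(G,U)$ consists of the elements of $G^I$ with all but finitely many coordinates in $U$. It has $U^I$ as a compact open subgroup.

Amenability of locally compact groups passes to closed subgroups, quotients, extensions and directed unions of open subgroups \cite[Appendix G]{BHV}, and hence to local direct powers. We use this without comment.

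\subsection{Elementary groups}

The rank of an elementary group is determined by $\xi(\triv)=1$ and, for $G\neq\triv$ with exhaustion $(O_i)$, by $\xi(G)=\sup_i\xi(\Res(O_i))+1$. The formulas are simpler without the final $1$, so we define $\rho(G)$ by
\[
\xi(G)=\rho(G)+1
\]
if $G$ is elementary, and put $\rho(G)=\omega_1$ otherwise. The next two propositions restate results of \cite{W} and \cite[\S3 and \S6.4]{RW} in this notation.

\begin{prop}\label{prop:rho}
Let $G$ and $H$ be \tdlcsc groups.
\begin{enumerate}[(1)]
\item $\rho(G)=0$ only for $G=\triv$, and $\rho(G)\le1$ if $G$ is compact or discrete.
\item If $H$ is a quotient of $G$, or has a continuous injective homomorphism to $G$, then $\rho(H)\le\rho(G)$.
\item For a closed normal subgroup $N$, we have $\rho(G)\le\rho(N)+\rho(G/N)$. If $N$ is non-trivial and cocompact, then $\rho(G)=\rho(N)$.
\item If $(C_i)$ is a countable directed family of closed subgroups with open normalizers and dense union, then $\rho(G)=\sup_i\rho(C_i)$.
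\item If $G$ is non-trivial, elementary and compactly generated, then $\rho(G)=\rho(\Res(G))+1$.
\item If $G$ is a quasi-product of countably many copies of $H$, for instance a local direct power of $H$, then $\rho(G)=\rho(H)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:residual}
Let $G$ be a \tdlcsc group and $1\le\delta<\omega_1$. There is a least closed normal subgroup $R_\delta(G)$ with $\rho(G/R_\delta(G))\le\delta$. For any exhaustion $(O_i)$, we have $R_\delta(G)=\ol{\bigcup_iR_\delta(O_i)}$. If $G$ is compactly generated, then $R_1(G)=\Res(G)$.
\end{prop}

The subgroup $R_\delta(G)$ is called $\Res_{\delta+1}(G)$ in \cite{RW}. It is topologically characteristic. By Proposition~\ref{prop:rho}(2), $R_\delta(H)\le R_\delta(G)$ for closed $H\le G$.

\subsection{Chief factors}\label{sec:prelim_chief}

A \textbf{chief factor} of $G$ is a quotient $K/N$, where $N<K$ are closed normal subgroups of $G$ with no closed normal subgroup strictly between them. The \textbf{quasi-center} is the set of elements with open centralizer, and a group is \textbf{quasi-discrete} if its quasi-center is dense. For quasi-products, semisimple type, stacking type and robustness we refer to \cite{RW}. We need only the following facts from that paper.

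A non-abelian topologically characteristically simple \lcsc group of semisimple type is a quasi-product of countably many copies of one topologically simple group. In such a quasi-product the copies are minimal non-trivial closed normal subgroups. A non-abelian chief factor that is not robust is either connected and compact, or totally disconnected and quasi-discrete, and in the latter case it has rank $2$. Hence totally disconnected chief factors of rank greater than $2$ are robust.

\begin{thm}[{\cite[Theorem 8.21]{RW}}]\label{thm:RW}
The division into seven cases in Theorem~\ref{thm:main} holds if the reference to semisimple type is deleted from (4) and the conditions on the rank in (6) and (7) are replaced by $\xi(G)>\omega+1$.
\end{thm}

\section{Restrictions on the decomposition rank}

We begin with a converse to the extension inequality. The case $\delta=1$ is in \cite[\S3.4]{RW}.

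\begin{lem}\label{lem:split}
Let $G$ be elementary, and let $\gamma\ge0$ and $\delta\ge1$ be countable ordinals. If $\rho(G)\le\gamma+\delta$, then $\rho(R_\delta(G))\le\gamma$.
\end{lem}

\begin{proof}
We use induction on $\delta$. For an exhaustion $(O_i)$, the groups $R_\delta(O_i)$ increase, have open normalizers, and have dense union in $R_\delta(G)$. By Proposition~\ref{prop:rho}(4), we may therefore assume that $G$ is compactly generated and non-trivial.

Put $R:=\Res(G)=R_1(G)$, so that $R_\delta(G)\le R$. If $\rho(R)\le\gamma$, we are done. Otherwise, since $\rho(R)<\rho(G)$, we have $\rho(R)=\gamma+\delta'$ with $1\le\delta'<\delta$. The subgroup $N:=R_{\delta'}(R)$ is normal in $G$, and $\rho(N)\le\gamma$ by induction. Furthermore,
\[
\rho(G/N)\le\rho(R/N)+\rho(G/R)\le\delta'+1\le\delta .
\]
Hence $R_\delta(G)\le N$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:perfect}
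If $G$ is a non-trivial elementary group with $R_\delta(G)=G$, then $\rho(G)\ge\delta\cdot\omega$.
\end{cor}

\begin{proof}
Otherwise there is a least $n<\omega$ with $\rho(G)\le\delta\cdot n$, and $n\ge1$. Lemma~\ref{lem:split} gives $\rho(G)\le\delta\cdot(n-1)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:power}
If $G$ is a non-trivial topologically characteristically simple elementary group, then $\rho(G)=\omega^\beta$ for some countable ordinal $\beta$.
\end{thm}

\begin{proof}
Choose $\beta$ with $\omega^\beta\le\rho(G)<\omega^{\beta+1}$. If $\rho(G)>\omega^\beta$, then $R_{\omega^\beta}(G)$ is non-trivial, so it equals $G$. This contradicts Corollary~\ref{cor:perfect}.
\end{proof}

The next proof adapts Mal'cev's argument that chief factors of locally solvable groups are abelian.

\begin{prop}\label{prop:drop}
Let $K/N$ be a chief factor of an elementary group $G$. If $\rho(K/N)=\omega^{\beta+1}$, then $\rho(G)>\omega^{\beta+1}$.
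\end{prop}

\begin{proof}
We may assume $N=\triv$. Put $\delta:=\omega^\beta$. Since $R_\delta(K)\ne\triv$, there is a compactly generated open subgroup $Q$ of $K$ with $R:=R_\delta(Q)\ne\triv$. Take an exhaustion $(O_j)$ of $G$ with $Q\le O_0$, and let $N_j$ be the closed normal subgroup of $O_j$ generated by $R$. The increasing union of the $N_j$ is a non-trivial normal subgroup of $G$ inside $K$, so it is dense in $K$.

Fix a compact open subgroup $V$ of $Q$. The open subgroups $(N_j\cap Q)V$ increase to $Q$. As $Q$ is compactly generated, there is $j$ such that $M:=N_j\cap Q$ is cocompact in $Q$. The group $M/R_\delta(M)$ is then a cocompact normal subgroup of $Q/R_\delta(M)$, so $\rho(Q/R_\delta(M))\le\delta$ by Proposition~\ref{prop:rho}(1) and (3). Thus
\[
R\le R_\delta(M)\le R_\delta(N_j).
\]
Since $R_\delta(N_j)$ is closed and normal in $O_j$, it equals $N_j$. Corollary~\ref{cor:perfect} gives $\rho(O_j)\ge\rho(N_j)\ge\omega^{\beta+1}$. Finally $\rho(O_j)$ is a successor ordinal, so $\rho(G)\geq\rho(O_j)>\omega^{\beta+1}$.
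\end{proof}

A topologically simple group is a chief factor of itself, so we obtain:

\begin{cor}\label{cor:simple}
If $G$ is a topologically simple elementary group, then $\rho(G)=\omega^\lambda$, where $\lambda$ is zero or a limit ordinal.
\end{cor}

\section{Wreath powers}

\subsection{The construction}

\begin{defn}
A \textbf{triple} $(G,U,X)$ consists of a countable set $X$ with a base point $o$, a \tdlcsc group $G$ acting faithfully on $X$ with open point stabilizers, and a non-trivial compact open subgroup $U$ that fixes $o$. The triple is \textbf{good} if $G$ is transitive and topologically perfect.
\end{defn}

In a triple, the compact group $U$ carries the topology of pointwise convergence. The topology of $G$ is thus determined by the permutation groups $G$ and $U$.

Fix a triple $(G,U,X)$ and a non-empty countable linearly ordered set $\Lambda$. Let $\Omega=X^{(\Lambda)}$ be the set of functions $x:\Lambda\to X$ whose support $\{i\mid x_i\ne o\}$ is finite. Its base point is the constant function. A \textbf{vertex of level} $i\in\Lambda$ is a finitely supported function $\{j\mid j>i\}\to X$. We write $x|i$ for the vertex of level $i$ obtained by restricting $x\in\Omega$, and $o_i$ for the constant vertex of level $i$. For $v$ of level $i$, put $\Omega_v:=\{x\in\Omega\mid x|i=v\}$.

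Let $P=P_\Lambda(G)$ be the set of families $g=(g_v)$, indexed by the vertices, whose \textbf{labels} $g_v$ lie in $G$, with all but finitely many in $U$. Let $V\subseteq P$ consist of the families with every label in $U$. Define
\[
(gx)_i:=g_{x|i}\,x_i\qquad(g\in P,\ x\in\Omega,\ i\in\Lambda).
\]
Since $U$ fixes $o$, we have $gx\in\Omega$. The same formula defines $gv$ for a vertex $v$. Let $G[v]$ be the set of families whose labels away from $v$ are trivial.

\begin{lem}\label{lem:P}
The set $P$ is a group of permutations of $\Omega$, and
\begin{equation}\label{eq:labels}
(gh)_v=g_{hv}h_v,\qquad (ghg\inv)_{gv}=g_{hv}h_vg_v\inv .
\end{equation}
With the topology of the local direct power of $(G,U)$ over the set of vertices, $P$ is a \tdlcsc group, and $(P,V,\Omega)$ is a triple. Each $G[v]$ is a closed subgroup isomorphic to $G$ that fixes $\Omega\setminus\Omega_v$ pointwise.

If $(G,U,X)$ is good, then so is $(P,V,\Omega)$. In that case $P$ is transitive on the vertices of each level, and the groups $G[o_i]$ generate a dense subgroup.
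\end{lem}

\begin{proof}
If $x\neq y$ and $i$ is the highest level at which they differ, then $i$ is also the highest level at which $gx$ and $gy$ differ. So $g$ is injective. Given $y$, choose a finite $F\subseteq\Lambda$ containing the support of $y$ and all levels at which $g$ has a label outside $U$. We can solve $gx=y$ with $x$ supported in $F$, by finding the coordinates in decreasing order. Thus $g$ permutes $\Omega$, and in the same way it permutes the vertices of each level. The permutation determines the labels, because $G$ is faithful. Composition is given by the first formula in \eqref{eq:labels}, and $g\inv$ has label $g_v\inv$ at $gv$. So $P$ is a group, $V$ is a subgroup, and the second formula follows.

Give $V$ the product topology. For $h\in V$, the point $hx$ depends only on the finitely many points $h_{x|i}x_i$ with $x_i\ne o$. Hence $h\mapsto hx$ is locally constant, and $V$ is a compact subgroup of $\Sym(\Omega)$. Given $g\in P$, let $D$ be the finite set of vertices $v$ with $g_v\notin U$. If $h\in V$ satisfies $hv=v$ and $h_v\in g_v\inv Ug_v$ for all $v\in D$, then $ghg\inv\in V$ by \eqref{eq:labels}. So $V\cap g\inv Vg$ is open in $V$. Since conjugation is continuous in $\Sym(\Omega)$, there is a unique group topology on $P$ with $V$ as a compact open subgroup. The map $h\mapsto hg$ is a homeomorphism from $V$ to the product $\prod_vUg_v$, so this is the stated topology. The assertions about $G[v]$ follow from \eqref{eq:labels}, since $G[v]$ fixes $v$.

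Suppose that the triple is good. If $i$ is the highest level in the support of $x$, then $x|i=o_i$, and an element of $G[o_i]$ removes $i$ from the support without changing other coordinates. Hence $P_0:=\grp{G[o_i]\mid i\in\Lambda}$ is transitive on $\Omega$. In the same way, each vertex $v$ of level $i$ equals $go_i$ for some $g\in\grp{G[o_j]\mid j>i}$. This $g$ has trivial labels at levels $\le i$, so $gG[o_i]g\inv=G[v]$ by \eqref{eq:labels}. Multiplying any $h\in P$ on the left by a suitable element of $G[hv]$ erases the label $h_v$ and changes no other. Therefore $P_0$ contains every family with finitely many non-trivial labels, and is dense. In particular, $P$ is topologically perfect.
\end{proof}

\subsection{Level factors}

Let $P_{\le i}$ consist of the elements with trivial labels at all levels $>i$, and $P_{<i}$ of those with trivial labels at all levels $\ge i$. By \eqref{eq:labels}, discarding the labels at levels $\le i$, or at levels $<i$, is a continuous homomorphism onto the wreath power over the remaining levels. Its kernel is $P_{\le i}$ or $P_{<i}$ respectively, so these are closed normal subgroups. Reading the labels of level $i$ gives
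\begin{equation}\label{eq:level}
P_{\le i}/P_{<i}\simeq\bigoplus_{v\text{ of level }i}(G,U),
\end{equation}
and $P$ permutes the factors as it permutes the vertices.

\begin{lem}\label{lem:Prank}
Let $(G,U,X)$ be a triple and $P=P_\Lambda(G)$.
\begin{enumerate}[(1)]
\item If $G$ is amenable, then $P$ is amenable.
\item If $1\le\beta<\omega_1$ and $\rho(G)\le\omega^\beta$, then $\rho(P)\le\omega^\beta$.
\item If $X$ is finite, then $\rho(P)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O\ge U$ be a compactly generated open subgroup of $G$, and let $F\subseteq\Lambda$ be finite. The elements of $P$ with labels in $O$ at the levels in $F$, and in $U$ at the other levels, form an open subgroup $Q$. These subgroups form a countable directed family with union $P$. Intersecting $Q$ with $P_{<i}$ and $P_{\le i}$ for $i\in F$ gives a finite normal series. Each factor is a local direct power of $(O,U)$ or an image of a closed subgroup of $V$. This proves (1).

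In (2), we have $\rho(O)<\omega^\beta$, because $\rho(O)$ is a successor. The ordinals below $\omega^\beta$ are closed under addition, so $\rho(Q)<\omega^\beta$ and $\rho(P)\le\omega^\beta$ by Proposition~\ref{prop:rho}.

For (3), let $D_F$ be the finite set of vertices whose level and support lie in $F$. An element whose labels outside $D_F$ lie in $U$ preserves $D_F$, so these elements form a compact open subgroup. Thus $P$ is a directed union of compact open subgroups.
\end{proof}

\subsection{Translations}

Let $A$ be McLain's group \cite{McL} over $\Zb$, generated by the elementary matrices $1+e_{pq}$ for rationals $p<q$. It is countable, perfect, torsion-free and locally nilpotent. In particular it is amenable and orderable. We fix a left-invariant linear order on $A$; this order has no endpoints.

Take $\Lambda=A$, and let $A$ act on $\Omega$ by $(ax)_i=x_{a\inv i}$. Conjugation by $a$ moves the label at $v$ to the vertex $av$, so $A$ normalizes $P$ and, crucially, also $V$. With $A$ discrete, we define
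\[
E(G):=P_A(G)\rtimes A.
\]
This group is faithful on $\Omega$, since $P$ preserves the highest level at which two points differ, whereas $a$ translates it. So $(E(G),V,\Omega)$ is a triple, and it is good if $(G,U,X)$ is good.

\begin{lem}\label{lem:monolith}
Let $(G,U,X)$ be a good triple. Then $P=P_A(G)$ is the monolith of $E(G)$. No local direct power of $(P,V)$ has a minimal non-trivial closed normal subgroup.
\end{lem}

\begin{proof}
Let $R$ be a non-trivial closed subgroup of $E(G)$ normalized by $P$. We claim that $R$ contains $G[v]$ for vertices $v$ of arbitrarily low level. Choose $r\in R$, $x\in\Omega$ and $j\in A$ with $(rx)_j\ne x_j$, and say $r\in Pa$. Take any $i<\min(j,a\inv j)$ and put $v:=x|i$. Then $r\Omega_v=\Omega_{(rx)|ai}$ is disjoint from $\Omega_v$, as coordinate $j$ shows. For $g,h\in G[v]$, it follows that $[g,h]=[[g,r],h]\in R$. Since $G$ is topologically perfect, $G[v]\le R$.

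If $R$ is normal in $E(G)$, then it contains every $G[o_i]$, since all the groups $G[v]$ are conjugate in $E(G)$. So $R\ge P$, and $P$ is the monolith. In particular, $P$ has trivial center.

Let $R$ now be a non-trivial closed normal subgroup of a local direct power of $(P,V)$. Taking commutators, we see that $R$ meets some factor non-trivially; identify that factor with $P$. By the claim, $R\cap P_{\le i}\ne\triv$ for all $i$. These are closed normal subgroups of the local direct power with trivial intersection, so $R$ is not minimal.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $H$ be a \tdlcsc group with a non-abelian monolith $M$ that contains a compact open subgroup $W$ of $H$. Suppose that $\bigoplus_I(H,W)$ is a closed normal subgroup of a \tdlcsc group $Q$, and that $Q$ permutes the factors transitively. Then $\bigoplus_I(M,W)$ is a minimal non-trivial closed normal subgroup of $Q$.
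\end{lem}

\begin{proof}
The subgroup is topologically generated by the monoliths $M_s$ of the factors $H_s$, so it is normal. Let $R$ be a closed normal subgroup of $Q$ inside it, and suppose that $r\in R$ has $r_s\ne1$. Since $M$ has trivial centralizer, $\triv\neq[r,M_s]\le R\cap H_s$. Thus $M_s\le R$, and by transitivity this holds for every $s$.
\end{proof}

\section{A transfinite tower}

\subsection{Enlargements}

A \textbf{pair} $(G,U)$ is a \tdlcsc group with a non-trivial compact open subgroup.

\begin{defn}
A pair $(G',U')$ \textbf{enlarges} $(G,U)$ if $G$ is a closed subgroup of $G'$ and $U'=KU$ for some compact subgroup $K$ that is normalized by $G$ and satisfies $K\cap G=\triv$.
\end{defn}

In this situation $KG\simeq K\rtimes G$ is open in $G'$, and
\begin{equation}\label{eq:normalizer}
U'\cap G=U,\qquad \N_G(U)\le\N_{G'}(U').
\end{equation}
Enlargement is transitive: if $K$ and $K'$ serve for two successive enlargements, then $K'K$ serves for their composite.

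Given a triple, we identify $G$ with $G[o_1]\le E(G)$, where $1$ is the identity of $A$. Both $V$ and $G[o_1]$ fix $o_1$. Hence \eqref{eq:labels} shows that $(E(G),V)$ enlarges $(G,U)$, with $K=\{h\in V\mid h_{o_1}=1\}$.

\begin{lem}\label{lem:limit}
Let $(G_n,U_n)_{n\in\Nb}$ be pairs, each enlarging its predecessor. There is a pair $(G,U)$ enlarging all of them, with the following properties.
\begin{enumerate}[(1)]
\item $\bigcup_nG_n$ is dense in $G$, and $G$ is an increasing union of open subgroups $C_n\rtimes G_n$ with $C_n$ compact.
\item If, for each $n$, all non-trivial closed normal subgroups of $G_{n+1}$ contain $G_n$, then $G$ is topologically simple.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U_{n+1}=K_nU_n$ as in the definition. For $m\ge n$, let $O_{n,m}$ be the open subgroup $K_{m-1}\cdots K_nG_n$ of $G_m$. Then $O_{n,m+1}=K_m\rtimes O_{n,m}$. Let $O_n$ be the inverse limit of the $O_{n,m}$ along the resulting retractions. We have $O_n=C_n\rtimes G_n$, where $C_n=\varprojlim_m K_{m-1}\cdots K_n$ is profinite and $G_n$ consists of the constant sequences. In particular, $O_n$ is a \tdlcsc group.

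The group $O_{n,m}$ is the preimage of $K_nG_n$ under the retraction $O_{n+1,m}\to G_{n+1}$. So $O_n$ is the open subgroup $C_{n+1}K_nG_n$ of $O_{n+1}$, and $C_n=C_{n+1}K_n$. Put $G:=\bigcup_nO_n$ and $U:=C_nU_n$; the latter does not depend on $n$. Then $(G,U)$ enlarges each $(G_n,U_n)$. Since $C_m$ is the kernel of $O_0\to O_{0,m}$, the compact groups $C_m$ decrease to $\triv$. Every identity neighborhood therefore contains some $C_m$, and (1) follows.

For (2), let $R$ be a closed normal subgroup of $G$ and $1\ne r\in R$. For all large $m$, we have $r\in O_m\setminus C_m$. The image of $R\cap O_m$ in $G_m$ is then non-trivial and normal, and it is closed because $C_m$ is compact. Hence $G_{m-1}\le RC_m$. It follows that each $G_n$ lies in $\bigcap_mRC_m=R$, so $R=G$.
\end{proof}

\subsection{Recovering compact generation}

Let
\[
T:=\{z\in\Zb^5\mid z_1+\dots+z_5=0\}\rtimes\Alt(5).
\]
This group is finitely generated, perfect and amenable. Fix $t\in T$ of infinite order; the subgroup $\grp{t}$ has infinite index.

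\begin{prop}\label{prop:hall}
Let $(H,W)$ be a pair such that $H$ has a non-abelian monolith $M\ge W$. Let $\Gamma\le H$ be finitely generated, let $B\le\N_H(W)$ be countable and perfect, and suppose that $\grp{\Gamma,B}$ is dense in $H$. Then there are an enlargement $(H',W')$ of $(H,W)$ and a subgroup $B'\le\N_{H'}(W')$ such that the following hold.
\begin{enumerate}[(1)]
\item $B'$ contains $B$ and is generated by two copies of $T$, and $\grp{\Gamma,B'}$ is dense in $H'$. In particular, $H'$ is compactly generated.
\item $H'$ has monolith $M'=\bigoplus_T(M,W)$, with $M$ as one of the factors, and $M'=\Res(H')$.
\item If $H$ is amenable, so is $H'$. If $H$ is elementary, then $\rho(H')=\rho(M)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
List $B$ as $b_0,b_1,\dots$, and put $Z:=\{t^{2^n}\mid n\in\Nb\}$. A non-zero integer is a difference of two powers of $2$ in at most one way, so
\begin{equation}\label{eq:sparse}
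|sZ\cap s'Z|\le1\quad\text{for distinct }s,s'\in T.
\end{equation}
Define $f:T\to B$ by $f(t^{2^n})=b_n$ and $f=1$ off $Z$. We work in the abstract group $H^T\rtimes T$, in which $f_s:=sfs\inv$ is the function $u\mapsto f(s\inv u)$. Put
\[
D:=\bigoplus\nolimits_T(H,W),\quad W':=W^T,\quad B':=\grp{T,fTf\inv},\quad H':=DB'.
\]
All values of $f$ normalize $W$. Hence $f$ and $T$ normalize $W'$ and $D$, and they act on $D$ by topological automorphisms. So $H'$ is a \tdlcsc group with $D$ as an open normal subgroup. Identifying $H$ with the factor of $D$ at $1\in T$, we see that $(H',W')$ enlarges $(H,W)$, with $K=W^{T\setminus\{1\}}$.

For (1), the group $B'$ contains $[f,s]=ff_s\inv$, and hence $f_uf_s\inv$, for all $u,s\in T$. Choose $s,s'$ so that the cosets $\grp t$, $s\grp t$ and $s'\grp t$ are distinct. Given $m\ne n$, put $u:=t^{-2^m}$ and $u':=t^{-2^n}$. By \eqref{eq:sparse}, the supports of $f_uf_s\inv$ and $f_{u'}f_{s'}\inv$ can meet only at $1$, where the values are $b_m$ and $b_n$. Their commutator is therefore $[b_m,b_n]\in H$. As $B$ is perfect, $B\le B'$. The closure of $\grp{\Gamma,B'}$ now contains $H$ and its $T$-conjugates, so it contains $D$ and equals $H'$. Thus $W'$ and a finite set generate $H'$.

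For (2), Lemma~\ref{lem:minimal} shows that $M'$ is a minimal non-trivial closed normal subgroup. An element centralizing $M'$ preserves each factor, so it lies in $H^T$; its coordinates centralize $M$, so it is trivial. Every non-trivial normal subgroup of $H'$ thus meets $M'$ non-trivially, and $M'$ is the monolith. Since $M'$ is open and $H'$ is non-discrete, $M'=\Res(H')$.

For (3), the $f_s$ commute modulo $D$ by \eqref{eq:sparse}. So $H'/D$ embeds in a quotient of the restricted wreath product $\Zb\wr T$, and it is amenable. This gives the first claim. The second follows from (2) and Proposition~\ref{prop:rho}(3), (5) and (6).
\end{proof}

\subsection{The tower}

\begin{thm}\label{thm:tower}
Let $(L_0,U_0)$ be a pair such that $U_0$ is core-free and $L_0$ has a dense finitely generated perfect subgroup $\Gamma$. There are pairs $(L_\beta,U_\beta)$ and an increasing family of countable perfect subgroups $B_\beta\le\N_{L_\beta}(U_\beta)$, for $\beta<\omega_1$, with the following properties.
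\begin{enumerate}[(1)]
\item $\grp{\Gamma,B_\beta}$ is dense in $L_\beta$, and $(L_\beta,U_\beta,L_\beta/U_\beta)$ is a good triple.
\item For $\gamma<\beta$, the pair $(L_\beta,U_\beta)$ enlarges $(L_\gamma,U_\gamma)$, and every non-trivial closed normal subgroup of $L_\beta$ contains $L_\gamma$.
\item $B_{\beta+1}$ is generated by two copies of $T$, so $L_{\beta+1}$ is compactly generated. The monolith of $L_{\beta+1}$ is
\[
M_\beta:=\Res(L_{\beta+1})=\bigoplus\nolimits_T(P_A(L_\beta),V),
\]
and $U_{\beta+1}=V^T$.
\item $L_\lambda$ is topologically simple for limit $\lambda$.
\item If $L_0$ is amenable, then every $L_\beta$ is amenable.
\item If $L_0$ is finite, then $\rho(M_\beta)=\omega^\beta$ and $\rho(L_{\beta+1})=\omega^\beta+1$ for all $\beta$, and $\rho(L_\lambda)=\omega^\lambda$ for limit $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
We proceed by recursion, with $B_0:=\triv$. At each stage $\beta>0$, the second assertion of (1) follows from the first and from (2). Indeed, $\grp{\Gamma,B_\beta}$ is perfect, and $U_\beta$ is core-free because $U_\beta\cap L_0=U_0\ne L_0$.

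Suppose that stage $\beta$ is complete, and let $H:=E(L_\beta)$. By Lemma~\ref{lem:monolith}, $H$ has non-abelian monolith $P_A(L_\beta)$, which contains $V$ and $L_\beta$. The group $B:=\grp{B_\beta,A}$ is countable and perfect. It normalizes $V$, by \eqref{eq:normalizer} and because $A$ does. The closure of $\grp{\Gamma,B}$ contains $A$ and every $L_\beta[o_i]$, so it is $H$ by Lemma~\ref{lem:P}. Apply Proposition~\ref{prop:hall} to $(H,V)$, and call the result $(L_{\beta+1},U_{\beta+1})$ and $B_{\beta+1}$. Since $L_\beta\le M_\beta$, properties (1)--(3) hold. Property (5) follows from Lemma~\ref{lem:Prank}(1) and Proposition~\ref{prop:hall}(3).

At a limit $\lambda$, apply Lemma~\ref{lem:limit} along a strictly increasing sequence cofinal in $\lambda$, and put $B_\lambda:=\bigcup_{\gamma<\lambda}B_\gamma$. This group is countable and perfect, and it normalizes $U_\lambda$ by \eqref{eq:normalizer}. The lemma gives (1), (2), (4) and (5).

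We prove (6) by induction. Write $P:=P_A(L_\beta)$. We have $\rho(M_\beta)=\rho(P)$, and $\rho(L_{\beta+1})=\rho(P)+1$ once $P$ is elementary. So we must show $\rho(P)=\omega^\beta$. For $\beta=0$, this is Lemma~\ref{lem:Prank}(3). If $\beta=\gamma+1$, then $\rho(L_\beta)=\omega^\gamma+1$, so Lemma~\ref{lem:Prank}(2) gives
\[
\omega^\gamma<\rho(P)\le\omega^{\gamma+1}.
\]
Being a monolith, $P$ is topologically characteristically simple, so $\rho(P)=\omega^\beta$ by Theorem~\ref{thm:power}. If $\beta$ is a limit, then Lemma~\ref{lem:limit}(1) places $\rho(L_\beta)$ between $\sup_{\gamma<\beta}\rho(L_\gamma)$ and $\sup_{\gamma<\beta}(1+\rho(L_\gamma))$. Both equal $\omega^\beta$. Since $L_\beta\le P$, Lemma~\ref{lem:Prank}(2) now gives $\rho(P)=\omega^\beta$.
\end{proof}

We call the tower over $(\Alt(5),\Alt(4))$ the \textbf{standard tower}.

\begin{cor}\label{cor:ranks}
Theorem~\ref{thm:intro_ranks} holds, and in each part every rank is attained by an amenable group.
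\end{cor}

\begin{proof}
The restrictions in (2) and (3) are Theorem~\ref{thm:power} and Corollary~\ref{cor:simple}. The ranks are attained by the groups $M_\beta$, $L_0$ and $L_\lambda$ of the standard tower. For (1), let $\alpha<\omega_1$. Among the closed subgroups $H$ of $M_\alpha$ with $\rho(H)\ge\alpha$, choose one with $\rho(H)$ least. If $\rho(H)>\alpha$, then $\rho(O)>\alpha$ for some compactly generated open $O\le H$, and $\alpha\le\rho(\Res(O))<\rho(H)$. This contradicts the choice of $H$, so $\xi(H)=\alpha+1$.
\end{proof}

\section{Non-elementary amenable groups}

\subsection{Witnesses}

The first lemma is a quantitative form of the compactness arguments with Cayley--Abels graphs used in \cite{CM11}. Recall that if $V$ is a compact open subgroup of a compactly generated \tdlcsc group $S$, there is a finite symmetric set $\Sigma\ni1$ with $V\Sigma V=\Sigma V$ and $S=\grp{\Sigma}V$; see \cite[Proposition 2.2]{RW}.

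\begin{lem}\label{lem:uniform}
Let $S\in\Ss$, with $V$ and $\Sigma$ as above. For all sufficiently large $m$ the following holds. If $V'$ is an open normal subgroup of $V$ of index at most $q$, then each $\sigma\in\Sigma$ can be written as
\[
\sigma=\Big(\prod_{j=1}^mw_jy_jw_j\inv\Big)z\qquad\text{with }w_j\in\Sigma^{m+q},\ y_j\in V',\ z\in V.
\]
\end{lem}

\begin{proof}
A topologically simple profinite group is finite, so $V\ne S$, and $V$ is core-free. Let $C$ be the compact set $\bigcup_{\sigma\in\Sigma}\sigma V\sigma\inv\setminus V$. Let $C_m$ be the set of $u\in S$ such that each coset $\sigma V$, for $\sigma\in\Sigma$, contains a product of at most $m$ elements $cu^{\pm1}c\inv$ with $c\in\Sigma^mV$. The sets $C_m$ are open and increasing. They cover $S\setminus\triv$, since $S$ is topologically simple. Take any $m$ with $C\subseteq C_m$.

The open subgroups $D_r:=\bigcap_{w\in\Sigma^r}w\inv Vw$ decrease to $\triv$, and $D_{r+1}=\bigcap_{\sigma\in\Sigma}\sigma\inv D_r\sigma$. If two consecutive terms agreed, the sequence would be constant from there on, and $S$ would be discrete. Hence $|V:D_q|\ge2^q>q$, so there is $y\in V'\setminus D_q$. Take a shortest word $w$ in $\Sigma$ with $u:=wyw\inv\notin V$. Then $w\in\Sigma^q$, and $u\in C$ by minimality.

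For $c\in\Sigma^mV$, we have $cw\in\Sigma^{m+q}V$. Since $V$ normalizes $V'$, it follows that $cu^{\pm1}c\inv\in w'V'w'^{-1}$ for some $w'\in\Sigma^{m+q}$. As $u\in C_m$, we obtain the required expression, after padding with factors in which $y_j=1$.
\end{proof}

\begin{defn}
Let $G$ be a \tdlcsc group. Fix a base $W_0\ge W_1\ge\cdots$ of identity neighborhoods consisting of compact open subgroups normal in $W_0$, and put $q_n:=|W_0:W_n|$. For $m\ge1$, an \textbf{$m$-witness} consists of
\[
g_i\in G,\qquad y_{nij}\in W_n,\qquad z_{ni}\in W_0\qquad(n\in\Nb,\ 1\le i,j\le m)
\]
and words $w_{nij}$ in $m$ letters of length at most $m+q_n$, subject to one condition. Let $\Delta$ be the group generated by all the $g_i$, $y_{nij}$ and $z_{ni}$. Let $K$ be the normal closure in $\Delta$ of the elements
\[
r_{ni}:=g_i\inv\Big(\prod_{j=1}^mw_{nij}(g)\,y_{nij}\,w_{nij}(g)\inv\Big)z_{ni},
\]
where $g=(g_1,\dots,g_m)$. The condition is that $g_1\notin KW_0$. A \textbf{witness} is an $m$-witness for some $m$.
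\end{defn}

\begin{prop}\label{prop:witness}
If $G$ has a subquotient in $\Ss$, then $G$ has a witness. If $G$ has a witness, then $G$ is not elementary.
\end{prop}

\begin{proof}
Let $H\le G$ be closed and $\pi:H\to S\in\Ss$ a quotient map. Put $V:=\pi(H\cap W_0)$, and take $\Sigma$ and $m\ge|\Sigma|$ as in Lemma~\ref{lem:uniform}. Choose $g_1,\dots,g_m\in H$ whose images list $\Sigma$, with $\pi(g_1)\notin V$. The group $\pi(H\cap W_n)$ is open and normal in $V$, of index at most $q_n$. The lemma therefore provides words $w_{nij}$ and elements $y_{nij}\in H\cap W_n$ and $z_{ni}\in H\cap W_0$ with $\pi(r_{ni})=1$. Then $K\le\ker\pi$. If $g_1\in KW_0$, then $g_1\in K(H\cap W_0)$ and $\pi(g_1)\in V$, which is false. So these data form a witness.

Suppose now that a witness is given. Let $Q:=\ol\Delta/\ol K$, and let $V$ be the image of $\ol\Delta\cap W_0$ in $Q$. The compact open subgroup $V$ and the images of the $g_i$ generate a dense open subgroup, which must be $Q$. So $Q$ is compactly generated. The set $KW_0$ is closed and omits $g_1$, so $V\ne Q$.

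Let $R$ be an open normal subgroup of $Q$. For some $n$, it contains the image of $\ol\Delta\cap W_n$. The relations $r_{ni}$ then place the image of each $g_i$ in $RV$, so $RV=Q$. For $h\in Q$, the sets $R\cap hV$ thus form a filtering family of non-empty compact sets, and so $\Res(Q)$ meets $hV$. Hence $\Res(Q)V=Q$, and $\Res(Q)$ is non-trivial and cocompact. If $Q$ were elementary, parts (3) and (5) of Proposition~\ref{prop:rho} would contradict each other. So $Q$ is not elementary, and neither is $G$.
\end{proof}

\subsection{A Borel space of groups}

We use two results of descriptive set theory.

\begin{thm}[{See \cite[Theorems 18.18 and 31.1]{K}}]\label{thm:dst}
Let $\mc X$ be a standard Borel space.
\begin{enumerate}[(1)]
\item If $\mc Y$ is Polish and $\mc B\subseteq\mc X\times\mc Y$ is a Borel set whose sections $\mc B_x$ are all $\sigma$-compact, then the projection of $\mc B$ to $\mc X$ is Borel.
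\item A well-founded analytic relation on $\mc X$ has countable rank.
\end{enumerate}
\end{thm}

Fix $k$ such that $\Alt(5)*T*T$ is generated by $k$ elements. For $x\in\Sym(\Nb)^k$, let $\Gamma_x:=\grp{x_1,\dots,x_k}$, and let $G_x$ be its closure in $\Sym(\Nb)$. Let $\mc X$ be the set of $x$ such that $\Gamma_x$ is perfect and transitive, and the stabilizer of $0$ in $\Gamma_x$ has finite orbits. These conditions quantify only over words and natural numbers, so $\mc X$ is Borel.

For $x\in\mc X$, the stabilizer $W_{x,0}$ of $0$ in $G_x$ is the closure of the stabilizer in $\Gamma_x$. It is compact and open, so $G_x$ is a compactly generated \tdlcsc group. Let $W_{x,n}$ be the pointwise stabilizer in $G_x$ of the finite set $W_{x,0}\{0,\dots,n\}$. Witnesses for $G_x$ will refer to this base. The finite set, and the group induced on it by $W_{x,0}$, can be read off from the values of words at $x$. Hence the index $|W_{x,0}:W_{x,n}|$ is a Borel function of $x$. Also, $g\in G_x$ if and only if $g$ agrees on each finite set with some word in $x$. So the relations $g\in G_x$ and $g\in W_{x,n}$ are Borel in $(x,g)$.

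\begin{lem}\label{lem:borel}
The set $\mc A:=\{x\in\mc X\mid G_x\text{ is amenable and has no witness}\}$ is Borel.
\end{lem}

\begin{proof}
Fix $m$. Let $\mc Y$ be the Polish space of all arrays $(g_i,y_{nij},z_{ni},w_{nij})$, with the group entries in $\Sym(\Nb)$ and the words in a countable discrete set. Let $\mc B\subseteq\mc X\times\mc Y$ consist of the pairs in which the array is an $m$-witness for $G_x$. The membership and length requirements are Borel. For fixed $x$, they define the product of $G_x^m$ with a compact set, which is $\sigma$-compact. The remaining condition says that $\kappa(0)\ne g_1(0)$ for all $\kappa\in K$. The elements of $K$ are the values of a fixed countable list of formal expressions, each depending continuously on the array, so this condition is closed in $\mc Y$. Thus $\mc B$ is Borel with $\sigma$-compact sections. By Theorem~\ref{thm:dst}(1), having a witness is a Borel condition on $x$.

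Next, $G_x$ is amenable if and only if $\Gamma_x$ preserves a mean on $\Nb=G_x/W_{x,0}$; compare \cite{Tz}. In one direction, restrict an invariant mean on $L^\infty(G_x)$. In the other, let $G_x$ act continuously and affinely on a non-empty compact convex set, and let $c$ be a point fixed by the compact group $W_{x,0}$. Push the mean forward along $gW_{x,0}\mapsto gc$. The barycenter is fixed by $\Gamma_x$, hence by $G_x$. By F{\o}lner's criterion for actions \cite{Ros}, the mean exists if and only if for each $n$ there is a finite $F\subseteq\Nb$ with $n|x_iF\setminus F|<|F|$ for all $i$. This is a Borel condition.
\end{proof}

\begin{thm}\label{thm:nonelementary}
For some $x\in\mc A$, the group $G_x$ is not elementary. This group is compactly generated and amenable, and it has no subquotient in $\Ss$.
\end{thm}

\begin{proof}
For $x,y\in\mc A$, write $y\prec x$ if there are $h_1,\dots,h_k\in\Res(G_x)$ and an injection $\iota:\Nb\to\Nb$ with $h_i\circ\iota=\iota\circ y_i$ for all $i$. An element lies in $\Res(G_x)$ if and only if, for each $n$, it is a finite product of $G_x$-conjugates of elements of $W_{x,n}$. Hence $\prec$ is analytic.

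Suppose that $y\prec x$, and let $H:=\ol{\grp{h_1,\dots,h_k}}\le\Res(G_x)$. Restriction to $\iota(\Nb)$ gives a continuous homomorphism $H\to G_y$ whose image contains $\Gamma_y$. The stabilizer of $\iota(0)$ in $H$ is compact. Its image contains the stabilizer of $0$ in $\Gamma_y$, and so contains $W_{y,0}$. The homomorphism is therefore onto. If $G_x$ is elementary, we conclude that
\[
\rho(G_y)\le\rho(\Res(G_x))<\rho(G_x).
\]
So if $G_x$ were elementary for all $x\in\mc A$, the relation $\prec$ would be well-founded.

Now consider the standard tower. The infinite group $L_{\beta+1}$ acts faithfully and transitively on $L_{\beta+1}/U_{\beta+1}$ with compact open stabilizers, so it embeds as a closed subgroup of the symmetric group of this set. It has a dense perfect subgroup generated by $k$ elements. Numbering the cosets, with $U_{\beta+1}$ numbered $0$, gives $x^\beta\in\mc X$ with $G_{x^\beta}\simeq L_{\beta+1}$. This group is amenable and elementary, so $x^\beta\in\mc A$ by Proposition~\ref{prop:witness}.

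If $\gamma<\beta$, then $L_{\gamma+1}\le M_\beta=\Res(L_{\beta+1})$. By \eqref{eq:normalizer}, the equivariant map $L_{\gamma+1}/U_{\gamma+1}\to L_{\beta+1}/U_{\beta+1}$ is injective. Hence $x^\gamma\prec x^\beta$. If $\prec$ were well-founded, each $x^\beta$ would have rank at least $\beta$, contrary to Theorem~\ref{thm:dst}(2). So some $G_x$ with $x\in\mc A$ is not elementary. It has no subquotient in $\Ss$ by Proposition~\ref{prop:witness}.
\end{proof}

\section{The structure of chief factors}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start from Theorem~\ref{thm:RW}. The restriction on the rank in (7) is Theorem~\ref{thm:power}. By Proposition~\ref{prop:rho}(6), a quasi-product of copies of a topologically simple group has the rank of that group. Corollary~\ref{cor:simple} therefore gives the restriction in (6), and it excludes semisimple type in (4).

For the last assertion, take first the standard tower. For $\beta\ge2$, the group $M_\beta$ has rank $\omega^\beta+1>\omega+1$ and is a chief factor of the compactly generated amenable group $L_{\beta+1}$. It has no minimal non-trivial closed normal subgroup, by Lemma~\ref{lem:monolith}. So it is not in case (6), and must be in case (7). For a limit $\lambda$, the group $L_\lambda$ is its own monolith, and Proposition~\ref{prop:hall} applies to $(L_\lambda,U_\lambda)$, $\Gamma$ and $B_\lambda$. It gives a compactly generated amenable group with monolith $\bigoplus_T(L_\lambda,U_\lambda)$. This monolith is in case (6) and has rank $\omega^\lambda+1$.

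Finally, take $x$ as in Theorem~\ref{thm:nonelementary}. The pair $(G_x,W_{x,0})$ satisfies the hypotheses of Theorem~\ref{thm:tower}. In the resulting tower, all the groups $L_\beta$ and $M_\beta$ are amenable, and they are non-elementary because they contain $G_x$ as a closed subgroup. The previous paragraph, applied to this tower, realizes rank $\omega_1$ in cases (6) and (7).
\end{proof}

The restrictions on ranks also give the positive part of the answer to the well-foundedness question.

\begin{prop}\label{prop:halting}
Let $G_0,G_1,\dots$ be a descent with $G_0$ elementary. If $\xi(G_0)=\omega^n+1$ with $1\le n<\omega$, the descent has at most $n-1$ steps. If the descent is infinite, there is a limit ordinal $\lambda$ such that $\xi(G_i)=\omega^\lambda+1$ for all large $i$; in particular, $\xi(G_0)\ge\omega^\omega+1$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:power}, $\rho(G_i)=\omega^{\beta_i}$ for a non-increasing sequence $(\beta_i)$. Whenever $G_{i+1}$ is defined, $\beta_i\ge2$. If moreover $\beta_i$ is a successor, then $\beta_{i+1}<\beta_i$ by Proposition~\ref{prop:drop}. Both claims follow.
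\end{proof}

\section{Examples}

We finish by showing that Proposition~\ref{prop:halting} is sharp.

\subsection{Finite descents}

\begin{lem}\label{lem:factor}
Let $(H,W,Y)$ be a good triple such that $H$ has a non-abelian monolith $M\ge W$. Then every local direct power of $(P_A(H),V)$ has a chief factor isomorphic to $\bigoplus_\Nb(M,W)$.
\end{lem}

\begin{proof}
Put $P:=P_A(H)$ and fix a level $i$. There are infinitely many vertices of level $i$, and $P$ permutes them transitively. By \eqref{eq:level} and Lemma~\ref{lem:minimal}, $\bigoplus_\Nb(M,W)$ is a minimal non-trivial closed normal subgroup of $P/P_{<i}$. The latter group is a quotient of every local direct power of $(P,V)$.
\end{proof}

\begin{prop}\label{prop:long}
In the standard tower, $M_n,M_{n-1},\dots,M_1$ is a descent for each $1\le n<\omega$.
\end{prop}

\begin{proof}
Let $j\ge2$. We have seen that $M_j$ is in case (7). By Lemma~\ref{lem:factor} applied to $L_j$, it has a chief factor $\bigoplus_\Nb(M_{j-1},U_j)$. This factor is isomorphic to $M_{j-1}$, because $(M_{j-1},U_j)$ is already an infinite local direct power. Its rank exceeds $2$, so it is robust.
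\end{proof}

\subsection{A group that is a chief factor of itself}

\begin{thm}\label{thm:selfsimilar}
Let $\alpha$ be $\omega_1$, or $\omega^\lambda+1$ for a countable limit ordinal $\lambda$. There is an amenable group $J$ of rank $\alpha$ in case (7) that is isomorphic to a robust chief factor of itself. Thus $J,J,J,\dots$ is an infinite descent.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:tower} and \ref{thm:nonelementary}, there is a good triple $(G,U,X)$ with $G$ amenable of rank $\alpha$. Let $(H_0,W,Y)$ be its wreath power over $\Qb$, so that $H_0=P_\Qb(G)$ and $Y=X^{(\Qb)}$. We shall extend $H_0$ to a group $H$ with $E(H)=H$.

Order $A\times\Qb$ lexicographically, comparing the first coordinates first. We have $Y^{(A)}=X^{(A\times\Qb)}$. A vertex of level $(a,q)$ over $X$ is a pair $(v,w)$, where $v$ is a vertex of level $a$ over $Y$ and $w$ is a vertex of level $q$ over $X$. The rule $g_{(v,w)}:=(g_v)_w$ identifies the permutation groups $P_A(H_0)$ and $P_{A\times\Qb}(G)$, together with their distinguished compact open subgroups. The order $A\times\Qb$ is countable and dense without endpoints, so it is isomorphic to $\Qb$. Fixing an isomorphism identifies $Y^{(A)}$ with $Y$ in such a way that
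\[
P_A(H_0)=H_0\quad\text{and}\quad P_A(W)=W.
\]

Under this identification, $E$ takes good triples of the form $(\,\cdot\,,W,Y)$ to good triples of the same form, and it preserves inclusions. Put $H_{n+1}:=E(H_n)$. Since $H_0\le H_1$, the groups $H_n$ increase, and each has $W$ as a compact open subgroup. Their union $H$ is an amenable \tdlcsc group, and $(H,W,Y)$ is a good triple. An element of $P_A(H)$ has only finitely many labels outside $W$, so it lies in some $P_A(H_n)$. Therefore
\[
E(H)=\bigcup_nE(H_n)=H.
\]
By Lemma~\ref{lem:monolith}, $H$ has non-abelian monolith $M:=P_A(H)\ge H_0$. Put $J:=\bigoplus_\Nb(M,W)$. Then $J$ is amenable, and Lemma~\ref{lem:factor} shows that $J$ is isomorphic to a chief factor of itself. In particular, $J$ is topologically characteristically simple.

As $G$ is a closed subgroup of $M$, we have $\xi(J)=\xi(M)\ge\alpha$. For the reverse inequality we may assume $\alpha=\omega^\lambda+1$, and it suffices to show $\rho(H_n)\le\omega^\lambda$ for all $n$. For $n=0$, this is Lemma~\ref{lem:Prank}(2). Assume it for $n$, and let $(O_i)$ be an exhaustion of $H_n$ with $W\le O_0$. Each $\rho(O_i)$ is a successor, so $\rho(O_i)\le\omega^{\beta_i}$ for some $1\le\beta_i<\lambda$. Applying Lemma~\ref{lem:Prank}(2) to the triple $(O_i,W,Y)$ gives
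\[
\rho(E(O_i))\le\omega^{\beta_i}+1<\omega^\lambda .
\]
The open subgroups $E(O_i)$ increase to $H_{n+1}$, so $\rho(H_{n+1})\le\omega^\lambda$.

Thus $\xi(J)=\alpha>\omega+1$, and the chief factor is robust by \S\ref{sec:prelim_chief}. Lemma~\ref{lem:monolith} excludes case (6), so $J$ is in case (7).
\end{proof}

\end{document}
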